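\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Hdg}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\dq}{/\!\!/}
\newcommand{\shk}[2]{\langle #1,#2\rangle_{\mathrm{Shk}}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
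\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{The Mukai pairing over arbitrary rings\\ and on singular schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For smooth proper schemes in characteristic $0$, Ramadoss matched Shklyarov's pairing on Hochschild homology with the Mukai pairing, and thereby expressed it as an integral against the Todd class. We prove this formula for every proper local complete intersection, and every proper quasi-smooth derived scheme, over every commutative ring. Denominators are cleared by a Todd number $D_n$, using an integral form of the Hochschild--Kostant--Rosenberg isomorphism. Over each ring, the admissible multipliers are exactly the multiples of $D_n$. Over an algebraically closed field we also allow arbitrary singularities. The pairing is then integration over the Baum--Fulton--MacPherson Todd class, in the optimal range of characteristics.
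\end{abstract}

\section*{Introduction.}

Let $k$ be a commutative ring and let $X\to\Spec k$ be a proper perfect morphism. Taking cohomology gives a functor $\perf(X)\to\perf(k)$, and hence a functional $\chi_X:\HH_\bullet(X)\to k$ on Hochschild homology relative to $k$. The natural pairing of Shklyarov \cite{Shk} is
$$\shk ab=\chi_X(ab).$$

Suppose that $k$ is a field of characteristic $0$ and $X$ is smooth. The main theorem of Ramadoss \cite{Ram} states that $\shk ab=\langle b^\vee,a\rangle_M$, where the right side is C\u ald\u araru's Mukai pairing \cite{Cal} and $\vee$ acts on $j$-forms by $(-1)^j$. In view of the computation of the Mukai pairing in \cite{Mar,Ram0}, that theorem is equivalent to
\begin{equation}\label{classical}
\shk ab=\int_X I_{HKR}(a)\,I_{HKR}(b)\,\td(T_X).
\end{equation}

The comparison of the two pairings has since been understood categorically. It holds for all smooth proper DG algebras over a field (Minamoto \cite{Min}; see also Petit \cite{Pet}), but those arguments do not compute either pairing. Formula \eqref{classical} has a proof by formal deformation theory, due to Kondyrev and Prikhodko \cite{KP}. It was extended to matrix factorizations by Kim \cite{Kim}, and to matrix factorizations on Deligne--Mumford stacks by Choa, Kim and Sreedhar \cite{CKS}. These versions of \eqref{classical} all assume a smooth space over a field of characteristic $0$. Our aim is to remove those assumptions.

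\subsection*{The pairing over an arbitrary ring.}

In characteristic $p$ the Todd class is undefined in general, and no HKR decomposition need exist \cite{ABM}. One ring of coefficients repairs both defects. Put
$$D_m=\prod_{p\text{ prime}}p^{\lfloor m/(p-1)\rfloor},\qquad
R=\bigoplus_{m\ge0}\ZZ\,\frac{\lambda^m}{D_m}\ \subset\ \QQ[\lambda].$$
The numbers $D_m=1,2,12,24,720,\dots$ are the denominators of the Todd polynomials. Since $D_iD_j$ divides $D_{i+j}$, the group $R$ is a ring.

Let $L_X$ be the cotangent complex of $X$ over $k$, and write $\Hdg^\bullet(X)=\bigoplus_{q,j}\Hdg^q(X,\wedge^jL_X)$. Let $F^r\HH_\bullet(X)$ be the homology of the $r$-th step of the HKR filtration, so that $F^0\HH_\bullet=\HH_\bullet$. For all $k$, $X$ and $r\geq0$ we construct natural maps
$$I_\lambda:F^r\HH_\bullet(X)\to \Hdg^\bullet(X)\otimes R,\qquad
I_\lambda(a)=\sum_{m\geq0} I_m(a)\frac{\lambda^m}{D_m},$$
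with $I_m(a)\in\Hdg^\bullet(X,\wedge^{r+m}L_X)$. They are compatible with the products $F^r\otimes F^s\to F^{r+s}$. If $\QQ\subset k$, then setting $\lambda=1$ gives $I_{HKR}$.

Now let $X$ be proper and quasi-smooth of virtual dimension $d$. Every proper local complete intersection of relative dimension $d$ is an example. With $T_X=L_X^\vee$, put
$$\td_\lambda(T_X)=\sum_m\Td_m(T_X)\frac{\lambda^m}{D_m},$$
where $\Td_m=D_m\td_m$ is an integral polynomial in the Chern classes. On $\Hdg^d(X,\wedge^dL_X)$, let $\int_X$ be the natural map $\wedge^dL_X\to\det L_X$ followed by the trace of Grothendieck duality. Extend it by zero to $\Hdg^\bullet(X)$. For smooth $X$ this is the Serre trace.

\begin{thm}\label{main}
Let $k$ be any commutative ring and let $X$ be a proper quasi-smooth derived $k$-scheme of virtual dimension $d$. Let $a\in F^r\HH_\bullet(X)$, $b\in F^s\HH_\bullet(X)$ and $n=d-r-s$. If $n<0$, then $\shk ab=0$. If $n\ge0$, then
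$$\lambda^n\shk ab=\int_XI_\lambda(a)\,I_\lambda(b)\,\td_\lambda(T_X)\qquad\text{in }k\otimes R.$$
Equivalently, in $k$,
$$D_n\shk ab=\sum_{i+j+m=n}\frac{D_n}{D_iD_jD_m}\int_XI_i(a)\,I_j(b)\,\Td_m(T_X).$$
\end{thm}

The case $r=s=0$ covers all of $\HH_\bullet(X)$. It shows that \eqref{classical} holds, with all classes truncated above form degree $d$, as soon as $(d+1)!$ is invertible in $k$. We do not assume that $k$ is noetherian, that $X$ is flat, or that $X$ embeds in a smooth scheme. In characteristic $p\le n+1$ the left side vanishes, and the theorem is a relation of Wu type for all Hochschild classes. Corollary \ref{transform} gives the corresponding formula for integral transforms.

\subsection*{The multiplier is optimal.}

No other choice of HKR map or of characteristic class does better, over any ring.

\begin{thm}\label{sharp}
Fix $k$ and $d,r,s\geq0$ with $n=d-r-s\ge0$, and let $N\in k$. Suppose there are finitely many maps $J_\alpha:F^r\HH_0(X)\times F^s\HH_0(X)\to\Hdg^\bullet(X)$, compatible with pullback of smooth projective $k$-schemes, and polynomials $P_\alpha$ over $k$, such that
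$$N\shk ab=\sum_\alpha\int_XJ_\alpha(a,b)\,P_\alpha\bigl(c_1(T_X),c_2(T_X),\dots\bigr)$$
for all such $X$ of relative dimension $d$ and all $a,b$. Then $N\in D_nk$.
\end{thm}

Thus over a field of characteristic $p>0$, a formula of the shape \eqref{classical} exists on $F^r\times F^s$ if and only if $p>n+1$.

\subsection*{Arbitrary singularities.}

Over a field, and in this whole range, the complete intersection hypothesis can be dropped too. The pairing commutes with field extensions, so we take $k$ algebraically closed. When $D_n\neq0$ in $k$, write $I(a)=\sum_{m\le n}I_m(a)/D_m$. An integral closed subscheme $V\subset X$ of dimension $j$ has a fundamental class \cite{Lip}, which gives a functional $\int_V:\Hdg^j(X,\wedge^jL_X)\to\Hdg^j(V,\Omega^j_V)\to k$. We extend it by zero to $\Hdg^\bullet(X)$, and linearly to cycles. We read $\ZZ_{(0)}$ as $\QQ$.

\begin{thm}\label{singular}
Let $X$ be any proper scheme of dimension $d$ over an algebraically closed field of characteristic $p\ge0$. For each $0\leq j\leq d$ with $D_{d-j}\ne0$ in $k$, there is a $j$-cycle $\tau_j$ with coefficients in $\ZZ_{(p)}$, such that the following hold.

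(i) The class of $\tau_j$ in $\mathrm{CH}_j(X)_\QQ$ is the $j$-dimensional component of the Baum--Fulton--MacPherson Todd class of $X$.

(ii) If $a\in F^r\HH_\bullet(X)$, $b\in F^s\HH_\bullet(X)$, $n=d-r-s\ge0$ and $D_n\ne0$ in $k$, then
$$\shk ab=\sum_{j=d-n}^d\int_{\tau_j}I(a)\,I(b).$$
\end{thm}

This computes the entire pairing when $p=0$ or $p>d+1$. For $p=0$ it can also be deduced from \eqref{classical} by resolving singularities. For $p>0$ alterations do not suffice for such a deduction, since their degrees may be divisible by $p$.

We do not treat families that are not complete intersections over a general base. For a flat family over a reduced base, the pairing is determined on geometric fibres, where Theorem \ref{singular} can be used. Over a nonreduced base we have only the duality formula of Proposition \ref{duality}.

\subsection*{Earlier ideas used in the proofs.}

That the Todd class is the Jacobian of an exponential map on the loop space is Markarian's point of view \cite{Mar}. It was developed in characteristic $0$ in \cite{KP,NS}. We combine it with the filtered circle of Moulinos--Robalo--To\"en \cite{MRT} and Raksit \cite{Rak}. The two additional observations are that the filtered circle becomes constant over $R$, and that the trace on a quasi-smooth scheme can be read off from a Rees algebra. The second uses a weight argument like the one in Tang's construction of cycle classes \cite{Tang}. The multipliers $D_n$ are familiar from Adams's integrality theorem \cite{Ad} and from Pappas's integral Riemann--Roch theorem for Chow groups \cite{Pap}.

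For Theorem \ref{singular} we carry Nori's cyclic power argument \cite{Nori,Koe} over to Hochschild homology. Homological Adams operations are due to Soul\'e \cite{Sou}, and Haution \cite{Hau} used them to study the $p$-integrality of Todd classes.

\subsection*{Layout of this paper.}

Section 1 expresses $\chi_X$ through Grothendieck duality. Section 2 constructs $I_\lambda$. Section 3 proves Theorems \ref{main} and \ref{sharp}, and Section 4 proves Theorem \ref{singular}.

\section{The natural pairing and Grothendieck duality.}

Functors, fibre products, and symmetric and exterior powers are derived. Derived schemes are built from simplicial commutative rings, and are quasi-compact and separated. Complexes are indexed homologically. We call $X$ \emph{quasi-smooth} of virtual dimension $d$ if it is covered by spectra of derived quotients
\begin{equation}\label{chart}
A=k[x_1,\dots,x_{d+c}]\dq(f_1,\dots,f_c)=P\otimes_Qk,
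\end{equation}
where $P=k[x_1,\dots,x_{d+c}]$, $Q=k[y_1,\dots,y_c]$, and $y_i$ maps to $f_i\in P$ and to $0\in k$.

\subsection{Standard facts.}

{\it Fact 1} (see \cite{BN,HSS}). Let $\cL X=X\times_{X\times X}X$ and $\cH_X=\Delta^*\Delta_*\cO_X$. The endofunctor $p_{1*}(K\otimes p_2^*-)$ of $\mathrm D_{qc}(X)$ has categorical trace $\RG(X,\Delta^*K)$. In particular $\HH(\perf X)=\RG(X,\cH_X)=\RG(\cL X,\cO)$, compatibly with products and pullbacks.

The loop space has two projections $\pi,\pi'$ to $X$, with $\cH_X=\pi_*\cO$. It also has two homotopies $h_1,h_2:\pi\simeq\pi'$, one for each factor of $X\times X$. We identify $\cL X$ with $\Map(S^1,X)$ so that $\pi$ is evaluation at the base point and the monodromy on any $\pi^*E$ is $\mu=h_2^{-1}h_1$.

\medskip\noindent
{\it Fact 2} (see \cite{BN,HSS}). Let $F$ be a colimit preserving $k$-linear functor between such categories that preserves perfect complexes, and let $F'$ be its right adjoint. The map induced by $F$ on Hochschild homology is the composite
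$$\Tr(\id)\to\Tr(F'F)\simeq\Tr(FF')\to\Tr(\id).$$

\noindent
{\it Fact 3} (see \cite[\S\S6.1, 6.4]{SAG}). Let $X$ be proper, almost of finite presentation and of finite Tor-dimension over $k$. Then $\RG$ preserves perfect complexes. Its right adjoint has the form $\omega_X\otimes_k-$ and commutes with base change, so $p_2^!\cO_X=p_1^*\omega_X$. The counit is the trace $\tr_X:\RG(X,\omega_X)\to k$.

The complex $\omega_X$ is invertible on every quasi-smooth open subset. Indeed, for a chart $U$ as in \eqref{chart}, the graph $g:U\to X\times\mathbb A^{d+c}$ is a quasi-smooth closed immersion. Projecting to $\mathbb A^{d+c}$ gives $\omega_X|_U\otimes g^!\cO\simeq\cO_U[-c]$.

\medskip\noindent
{\it Fact 4} (see \cite{ABM}). The HKR filtration $F^r\cH_X$, $r\in\ZZ$, is the filtration by the truncations $\tau_{\ge r}$ for polynomial algebras. It is extended to all algebras by sifted colimits. The complex $F^r\cH_X$ is $r$-connective, and the associated graded algebra is
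$$\cA_X=\Sym(L_X[1])=\bigoplus_j\cA^j_X,\qquad \cA_X^j=\wedge^jL_X[j].$$

\subsection{The duality formula.}

Let $X$ be as in Fact 3. Let $\gamma:\Delta_*\cO_X\to p_1^*\omega_X=p_2^!\cO_X$ be adjoint to the identity of $p_{2*}\Delta_*\cO_X=\cO_X$, and put
$$c_X=\Delta^*\gamma:\cH_X\to\omega_X.$$
Maps of this kind were studied by Alonso, Jerem\'\i as and Lipman \cite{AJL}. The following statement is formal.

\begin{prop}\label{duality}
We have $\chi_X=\tr_X\circ\RG(c_X)$. Hence $\shk ab=\tr_Xc_X(ab)$.
\end{prop}

\begin{proof}
Apply Fact 2 to $F=\RG$. The functor $F'F$ has kernel $p_1^*\omega_X$. Composition with $F$ acts on kernels by $p_{2*}$, so the triangle identity for $F\to FF'F\to F$ says that the unit has kernel $\gamma$. Both $\Tr(F'F)$ and $\Tr(FF')$ equal $\RG(X,\omega_X)$, and the cyclic isomorphism between them is the identity because $F'F$ factors through $\mathrm D(k)$. The last map in Fact 2 is $\tr_X$.
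\end{proof}

\section{An integral HKR isomorphism.}

\subsection{The filtered loop space.}

We need an explicit model over $\ZZ$ of the filtered circle of \cite{MRT,Rak}. In $\QQ[\lambda,x]$ give $\lambda$ and $x$ \emph{weight} $-1$, and put
$$\partial=\frac d{dx},\qquad\nabla=\frac{1-e^{-\lambda\partial}}\lambda,\qquad
b_m=\frac{x(x+\lambda)\cdots(x+(m-1)\lambda)}{m!}.$$
Then $\nabla b_m=b_{m-1}$ and $b_m(0)=0$ for $m>0$. Hence the $\ZZ[\lambda]$-span of the $b_m$ consists of those $f$ with $(\nabla^mf)(0)\in\ZZ[\lambda]$ for all $m$. The identities
$$\nabla(fg)=f\nabla g+g\nabla f-\lambda\nabla f\,\nabla g,\qquad b_m(x+y)=\sum_ib_i(x)b_{m-i}(y)$$
make this span a graded Hopf algebra. Let $G$ be its spectrum, a flat commutative group scheme over $\ZZ[\lambda]$.

The fibre $G_0$ at $\lambda=0$ is the spectrum of the divided power algebra on $x$, and there $\nabla$ becomes $\partial$. The fibre $G_1$ is the spectrum of the ring of integer valued polynomials. Evaluation at integers gives $\ZZ\to G_1$, and so a map $S^1\to BG_1$.

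Let $C$ be a derived $\ZZ[\lambda]$-algebra and $V$ a complex on $BG_C$, with fibre $V_o$ at the base point. The projection formula gives $\RG(BG_C,V\otimes\cO(G))=V_o$. Thus translation invariant operators on $\cO(G)$ act on $V_o$. The exact sequence $0\to\ZZ[\lambda]\to\cO(G)\xrightarrow{\nabla}\cO(G)\to0$ gives a natural triangle
\begin{equation}\label{triangle}
\RG(BG_C,V)\to V_o\xrightarrow{\ \nabla\ }V_o.
\end{equation}
At $\lambda=1$ the operator $e^\partial$ is the monodromy $\mu$ along $S^1$. The inclusion of $\cO(G_1)$ in the functions on $\ZZ$ identifies \eqref{triangle} with the result of applying $\RHom(-,V|_{S^1})$ to
\begin{equation}\label{cells}
0\to\ZZ[\mu^{\pm1}]\xrightarrow{1-\mu^{-1}}\ZZ[\mu^{\pm1}]\to\ZZ\to0.
\end{equation}

Let $\cL_\lambda X=\Map(BG,X)$, a functor on derived $k[\lambda]$-algebras. The weight gives it an action of $\mathbb G_m$. Let $\pi:\cL_\lambda X\to X\times\Spec\ZZ[\lambda]$ be evaluation at the base point. The first two assertions below are known \cite{MRT,Rak}.

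\begin{prop}\label{loops}
The map $\pi$ is affine, and $\pi_*\cO=\bigoplus_{r\in\ZZ}F^r\cH_X$, with $F^r$ in weight $r$ and $\lambda$ acting by the maps $F^r\to F^{r-1}$. The fibres at $\lambda=1$ and $\lambda=0$ are $\cL X$ and $\Spec\cA_X$. If $X$ is quasi-smooth, then $\pi_*\cO$ is Zariski locally isomorphic to $\cA_X\otimes\ZZ[\lambda]$ as an $\cO_X[\lambda]$-algebra.
\end{prop}

\begin{proof}
The functor $\Map(BG,-)$ preserves limits. Since the base point covers $BG$, we have $\cL_\lambda U=\pi^{-1}(U)$ for open $U\subset X$. By \eqref{triangle}, $\RG(BG_C,\cO)=C\oplus C[-1]$. So $\cL_\lambda\mathbb A^1$ is the spectrum of the free algebra over $k[\lambda,y]$ on one generator $dy$ of degree $1$ and weight $1$. It follows that $\cL_\lambda\Spec A$ is always affine, and that its algebra $\cH^\lambda_A$ commutes with colimits in $A$.

Restriction along $S^1\to BG_1$ identifies the fibre at $1$ with the loop space when $X=\mathbb A^1$, and hence for all $X$. For a polynomial algebra $P$, the $j$-th homology of $\cH_P^\lambda$ is $\Omega^j_P\otimes\ZZ[\lambda]$, with $\Omega_P^j$ in weight $j$. Thus its weight $r$ part is $\tau_{\ge r}\cH_P$. Taking sifted colimits proves the first two assertions.

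For $A$ as in \eqref{chart}, we have $\cH_A^\lambda=\cH_P^\lambda\otimes_{\cH_Q^\lambda}k[\lambda]$. The algebra $\cH^\lambda_Q$ is free over $Q[\lambda]$ on generators of degree $1$, so maps out of it are determined up to homotopy by their effect on $H_1$. Both maps in this pushout are therefore induced by linear maps of the generators. The pushout is $\Sym_A(L_A[1])\otimes\ZZ[\lambda]$.
\end{proof}

\subsection{The construction of $I_\lambda$.}

Let $\psi^\ell$ be the Adams operation on $\cH_X$, induced by the self-map of $S^1$ of degree $\ell$.

\begin{prop}\label{hkr}
For every $X$ there is a natural isomorphism of graded algebras
$$I_\lambda:\Bigl(\bigoplus_rF^r\cH_X\Bigr)\otimes_{\ZZ[\lambda]}R\ \simeq\ \cA_X\otimes R.$$
Its base change along the augmentation $R\to\ZZ$ is the identity of $\cA_X$. It carries $\psi^\ell$ to the map acting on $\cA_X^j$ by $\ell^j$.
\end{prop}

\begin{proof}
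The $p$-adic valuation of $(m+1)!$ is at most $m/(p-1)$, so $(m+1)!$ divides $D_m$. Therefore
\begin{equation}\label{unit}
\nabla=u(\partial)\,\partial,\qquad
u(z)=\frac{1-e^{-\lambda z}}{\lambda z}=\sum_m\frac{(-\lambda z)^m}{(m+1)!}\in R[[z]]^\times.
\end{equation}
Hence $R[[\nabla]]=R[[\partial]]$. For $f\in\QQ[\lambda,x]$, all $(\nabla^mf)(0)$ lie in $R$ if and only if all $(\partial^mf)(0)$ do. This says that $\cO(G)\otimes_{\ZZ[\lambda]}R$ and $\cO(G_0)\otimes R$ are the same Hopf subalgebra of $\QQ[\lambda,x]$. So $G_R=(G_0)_R$, and Proposition \ref{loops} gives $I_\lambda$. After base change along $R\to\ZZ$ this equality is the identity of $G_0$.

Multiplication by $\ell$ on $G$ respects the equality. At $\lambda=1$ it induces $\psi^\ell$. At $\lambda=0$ it multiplies each generator $dy$ by $\ell$.
\end{proof}

Restricting to weight $r$ gives the maps $I_m:F^r\cH_X\to\cA^{r+m}_X$ of the introduction. They depend on $r$.

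Suppose that $D_n$ is invertible in $k$. Then $k\otimes R$ agrees with $k[\lambda]$ in weights $\ge-n$. Since $I_\lambda$ is $\lambda$-linear, the map $I=\sum_{m\le n}I_m/D_m$ respects filtrations, and its component in $\cA^j_X$ is compatible with changing $r$. It is the identity on graded pieces, so it gives a filtered isomorphism
\begin{equation}\label{split}
I:F^r\cH_X/F^{r+n+1}\cH_X\ \simeq\ \bigoplus_{j=r}^{r+n}\cA^j_X.
\end{equation}
If $\QQ\subset k$, both $I$ and $I_{HKR}$ split the filtration by the eigenvalues of $\psi^2$ (see \cite[\S4.5]{Lod}). So they agree.

\subsection{Chern classes.}

Let $E$ be a perfect complex on $X$. Pulling it back to $BG_0\times\Spec\cA_X$ gives an action of $\partial$ on $\pi^*E$, which we call $\At_E$. It has weight $1$, so it comes from a map $E\to E\otimes L_X[1]$. Modulo weight $2$ the evaluation map is given by the universal derivation, so this map is the Atiyah class. We discuss signs in Section 3.2.

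The endomorphism $\At_E$ is nilpotent, because $\cA_X^m$ is $m$-connective and $X$ has finite cohomological dimension. The Hodge Chern classes $c_j(E)\in\Hdg^j(X,\wedge^jL_X)$ are given by $\det(1+s\At_E)=\sum_jc_j(E)s^j$.

For any series $g=1+g_1z+\cdots$, the element $\det g(\At_E)$ is the multiplicative class of $g$ evaluated on the $c_j(E)$. To see this, use nilpotence to reduce to the universal polynomial $g$ of some degree $m$. The inclusion of $\ZZ[g_1,\dots,g_m]$ in $\ZZ[s_1,\dots,s_m]$ by elementary symmetric functions splits additively. So we may take $g=\prod(1+s_iz)$, and then the claim is multiplicativity of the determinant. In particular, for quasi-smooth $X$,
\begin{equation}\label{todd}
\det u(\At_{T_X})^{-1}=\td_\lambda(T_X)\qquad\text{in }\Hdg^\bullet(X)\otimes R.
\end{equation}

\section{The pairing on quasi-smooth schemes.}

\subsection{Fundamental classes of closed immersions.}

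By a \emph{two-term complex} we mean a perfect complex of Tor-amplitude in $[0,1]$.

\begin{lem}\label{koszul}
Let $B$ be a derived ring and $S=B[z_1,\dots,z_{d+c}]\dq(g_1,\dots,g_c)$. Let $S\to B$ be a map of $B[z]$-algebras, where the $z_i$ act on $B$ by zero. Then $\RHom_S(B,S)\simeq B[-d]$, compatibly with base change in $B$. If the situation is graded, with all $z_i$ and $g_j$ in grade $1$, then the generator has grade $-d$.
\end{lem}

\begin{proof}
Self-duality of the Koszul complex gives an isomorphism of $S$-modules $S\simeq\RHom_{B[z]}(S,B[z])[c]$. Hence $\RHom_S(B,S)\simeq\RHom_{B[z]}(B,B[z])[c]\simeq B[-d]$. In the graded case these two steps shift the grade by $c$ and by $-(d+c)$.
\end{proof}

For a two-term complex $N$ of rank $d$ on $Z$, define $\omega(N)$ by
$$\omega(N)^{-1}=\mathrm R\mathcal Hom_{\Sym N}(\cO_Z,\Sym N).$$
By Lemma \ref{koszul}, $\omega(N)$ is a line bundle placed in degree $d$ and grade $d$, and it commutes with pullback. There is an evaluation map $\omega(N)^{-1}\to\Sym N$.

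\medskip\noindent
{\it Fact 5} (see \cite{HKR}). A closed immersion $i:Z\to W$ of derived Artin stacks has an extended Rees algebra $\cR=\bigoplus_{m\in\ZZ}J^m$. It is a graded $\cO_W[t]$-algebra, with $t$ in grade $-1$, and it maps to $\cO_Z[t]$. One has $\cR/(t-1)=\cO_W$ and $\cR/t=\Sym N$, where $N=L_{Z/W}[-1]$ is the conormal complex. For a regular immersion of schemes it is the classical Rees algebra. Its spectrum is a Weil restriction, and so commutes with base change and with fibre products of closed immersions.

\medskip\noindent
\textbf{Definition.} Suppose that $N$ is a two-term complex. A \emph{normalized class} for $i$ is a graded $\cR$-linear map
$$\omega(N)^{-1}\otimes\ZZ[t]\to\cR$$
whose reduction modulo $t$ is homotopic to the evaluation map. We denote its value at $t=1$ by $\phi_i:i_*\omega(N)^{-1}\to\cO_W$.

\medskip
Any base change of a normalized class is normalized.

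\begin{prop}\label{fundamental}
A normalized class exists, and is unique up to homotopy, in the following cases.

(a) The map $i$ is the diagonal $\Delta$ of a quasi-smooth $k$-scheme. In this case $\phi_\Delta$ induces an isomorphism $\omega(N)^{-1}\simeq\Delta^!\cO$.

(b) Locally on $W$ in the smooth topology, $i$ has the form $\Spec\Sym(M[1])\to W$ for a two-term complex $M$.
\end{prop}

\begin{proof}
Let $\cM_w$ be the sheaf on $W$ of complexes of $\cR$-linear maps $\omega(N)^{-1}\otimes\ZZ[t]\to\cR$ that raise the grade by $w$. The cone of $t:\cM_{w+1}\to\cM_w$ is the analogous sheaf for $\cR/t=\Sym N$. By the definition of $\omega(N)$, this cone is $\cO_Z$ for $w=0$ and zero otherwise. It therefore suffices to prove that $\cM_1=0$, which is a local question.

(a) Away from the diagonal there is nothing to prove. Take $A$ as in \eqref{chart}. Then $A\otimes A=(A\otimes P)\otimes_{A\otimes Q}A$ as augmented $A$-algebras. Choose polynomial generators $z_i$ of $A\otimes P$ and $y_j$ of $A\otimes Q$ in the augmentation ideals. By Fact 5,
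$$\cR=A[t][z/t]\otimes_{A[t][y/t]}A[t].$$
Lemma \ref{koszul} with $B=A[t]$ shows that $\bigoplus_w\cM_w$ is free over $A[t]$ on one generator with $w=0$. So $\cM_1=0$. A normalized class is a generator, since its reduction modulo $t$ is one. Setting $t=1$ gives the last assertion of (a).

(b) The maps $\cM_{w+1}\to\cM_w$ are isomorphisms for $w\ge1$. Hence $\cM_1=\varprojlim\cM_w$, and it is enough to show that the homotopy limit of the $J^m$ vanishes when $W$ is affine and $i$ has the stated form.

The map $i$ is then the base change of the zero section of $\Spec\Sym M$ along itself. Present $M$ locally as a cone of finite free modules. Fact 5 shows that the zero section has Rees algebra $(\Sym M)[t]$. Thus for $m\geq 0$,
$$J^m=\Sym^{\ge m}M\otimes_{\Sym M}\cO_W.$$
Decompose $J^m$ by the total polynomial degree $v$ in $M$. The part of degree $v$ is zero for $v<m$ and is $(v-m)$-connective otherwise. For finite free $M$ this holds because powers of the ideal of the variables have linear resolutions. It follows for all connective $M$ by taking sifted colimits. So $H_q(J^m)$ lives in polynomial degrees $m\le v\le m+q$. The transition maps preserve $v$, so $H_q(J^{m+q+1})\to H_q(J^m)$ is zero. The homotopy limit therefore vanishes.
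\end{proof}

Let $M$ be a two-term complex of rank $d$. The conormal complex of $\Spec\Sym(M[1])\to W$ is the pullback of $M$. So case (b) gives a natural map $\Sym(M[1])\to\omega(M)$. Naturality over $W\times B\mathbb G_m$ makes it equivariant for scaling $M$. It is therefore the projection to the $d$-th summand followed by a map
$$\kappa_M:\wedge^dM[d]\to\omega(M),$$
and it is zero if $d<0$.

If $M$ is a vector bundle, then $\kappa_M$ is an isomorphism. Indeed, the $t$-linear extension of the evaluation map is a normalized class for the zero section, and the evaluation map is the projection of the Koszul complex to its last term.

\begin{lem}\label{det}
There is an isomorphism $\omega(M)\simeq\det M[d]$, compatible with pullbacks and with isomorphisms of two-term complexes. Under it $\kappa_M$ is the identity whenever $M$ is a vector bundle.
\end{lem}

\begin{proof}
Two-term complexes of rank $d$ form a higher Artin stack \cite{TV}. The affine spaces of $(d+c)\times c$ matrices form a smooth atlas, so this stack is smooth over $\ZZ$. For $d\ge1$, the complement of the locus of vector bundles has codimension $d+1\ge2$. So the isomorphism of line bundles given by $\kappa_M^{-1}$ on that locus extends uniquely. For $d\le0$, apply this to $M\oplus\cO^{1-d}$. When $d=0$, choose the sign so as to get the identity for $M=0$.
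\end{proof}

For $d\ge0$ vector bundles are dense in this stack. Hence $\kappa_M$ is the only natural map $\wedge^dM\to\det M$ that is the identity on vector bundles. For $M=L_X$ it is the map used to define $\int_X$. In a chart it is $\eta\mapsto\pm\eta\wedge df_1\wedge\dots\wedge df_c$.

\subsection{The local formula.}

Let $X$ be quasi-smooth of virtual dimension $d$, not necessarily proper. Put $\omega=\omega(L_X)=\det L_X[d]$, and let $\kappa:\cA_X\to\omega$ be $\kappa_{L_X}$ extended by zero. Identify the normal complex of the diagonal with $T_X$ by $(v_1,v_2)\mapsto v_1-v_2$. Define
\begin{equation}\label{localc}
c_X=\Delta^*(\phi_\Delta\otimes p_1^*\omega):\cH_X\to\omega.
\end{equation}

This agrees with Section 1.2. Suppose that $X$ is open in a scheme $\overline X$ as in Fact 3. The map $\gamma$ induces an isomorphism $\cO\simeq\Delta^!p_1^*\omega_{\overline X}$, because $p_2\Delta=\id$. This remains true over $X$, since $\Delta_*\cO$ is almost perfect and $p_1^*\omega_{\overline X}$ has no homology in large degrees. By Proposition \ref{fundamental}(a), there is a unique isomorphism $\omega_{\overline X}|_X\simeq\omega$ carrying $\gamma$ to $\phi_\Delta\otimes p_1^*\omega$. This is Verdier's identification of the dualizing complex through the diagonal, and it is the one we use throughout. Under it, $c_{\overline X}$ restricts to \eqref{localc}.

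\begin{prop}\label{local}
The restriction of $c_X$ to $F^r\cH_X$ is zero for $r>d$. For $r\le d$,
$$\lambda^{d-r}c_X=\kappa\bigl(I_\lambda(-)\td_\lambda(T_X)\bigr)$$
as maps $F^r\cH_X\to\omega\otimes R$ in the derived category of $X$.
\end{prop}

\begin{proof}
{\it Step 1: a trace on the filtered loop space.}
Let $V$ be the pullback of $T_X$ to $BG\times\cL_\lambda X$. The tangent complex of $\cL_\lambda X$ over $k[\lambda]$ is $\RG(BG,V)$, and the differential of $\pi$ is the first map in \eqref{triangle}. Its cone is the normal complex $N_\pi^\vee$. So \eqref{triangle} gives an isomorphism
$$\theta_\nabla:N_\pi^\vee\to\pi^*T_X,$$
which raises the weight by $1$.

By Proposition \ref{loops}, $\pi$ is a closed immersion satisfying Proposition \ref{fundamental}(b). So is its quotient by $\mathbb G_m$, and therefore $\phi_\pi$ is defined and preserves weights. By Lemma \ref{det}, $\omega(N_\pi)^{-1}=\det(N_\pi^\vee)[-d]$. The composite $\phi_\pi\circ(\det\theta_\nabla)^{-1}$, tensored with $\omega$, is a $\lambda$-linear map
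$$c_\nabla:\bigoplus_rF^r\cH_X\to\omega\otimes\ZZ[\lambda].$$
It lowers the weight by $d$. By uniqueness in Proposition \ref{fundamental}, this construction commutes with base change in $\ZZ[\lambda]$.

\medskip
{\it Step 2: the fibre at $\lambda=1$ is $c_X$.}
Here $\pi$ is the base change of $\Delta$ along $\Delta$, so $\phi_\pi=\Delta^*\phi_\Delta$ by uniqueness. The twist by $p_1^*\omega$ in \eqref{localc} identifies $\pi'^*\omega$ with $\pi^*\omega$ through $h_1$. Thus $c_X$ is obtained from $\phi_\pi$ as in Step 1, but using the isomorphism
$$\theta':N_\pi^\vee=\pi'^*N_\Delta^\vee=\pi'^*T_X\xrightarrow{h_1^{-1}}\pi^*T_X.$$

The tangent complex of $X\times_{X\times X}X$ is the fibre of
$$\pi^*T_X\oplus\pi'^*T_X\to\pi'^*T_X\oplus\pi'^*T_X,\qquad(v,v')\mapsto(h_1v-v',\ h_2v-v').$$
This is the cellular cochain complex, with coefficients in $V$, of a circle with two edges. The map $\theta'$ takes the difference of the two components and applies $h_1^{-1}$. That cancels $v'$ and leaves $v\mapsto(1-\mu^{-1})v$. On cellular chains of the universal cover, it is the reduction to \eqref{cells}. Hence $\theta'=\theta_\nabla$.

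\medskip
{\it Step 3: the fibre at $\lambda=0$ is $\kappa$.}
Here $N_\pi$ is the pullback of $\gr^1\cH_X[-1]$. The weight $0$ part of $\cA_X$ is $\cO_X$, so the homogeneous isomorphism $\theta_\partial$ is pulled back from $X$. Its dual is thus a natural isomorphism $L_X\simeq\gr^1\cH_X[-1]$. Such an isomorphism is determined on polynomial algebras, and so by its value on $dy$ for $X=\mathbb A^1$, which is $\pm dy$. We fix the sign in Fact 4 so that it is the identity. Then $c_\partial=\kappa$ by definition.

\medskip
{\it Step 4: comparison over $R$.}
Since $G_R=(G_0)_R$, the base changes of $\pi$ along the two maps $\ZZ[\lambda]\to R$ given by $\lambda\mapsto\lambda$ and $\lambda\mapsto0$ are the same closed immersion. The identification is $I_\lambda$. They have the same class $\phi_\pi$, by uniqueness.

Only the identifications of the normal complex differ. By \eqref{unit}, the triple $(\id,\id,u(\partial))$ is an isomorphism from the resolution $R\to\cO(G_R)\xrightarrow{\partial}\cO(G_R)$ to the one defined by $\nabla$. Hence $\theta_\nabla=u(\At_{T_X})\circ\theta_\partial$. Taking determinants and using \eqref{todd} and Step 3, we obtain
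\begin{equation}\label{graded}
c_\nabla\otimes_{\ZZ[\lambda]}R=\kappa\bigl(I_\lambda(-)\td_\lambda(T_X)\bigr).
\end{equation}
Finally, $c_\nabla$ sends $F^r\cH_X$ to the weight $r-d$ part of $\omega\otimes\ZZ[\lambda]$. That part is zero for $r>d$, and is $\omega\,\lambda^{d-r}$ for $r\le d$. By Step 2, $c_X$ vanishes on $F^r\cH_X$ in the first case, and $c_\nabla=\lambda^{d-r}c_X$ on $F^r\cH_X$ in the second.
\end{proof}

\subsection*{Proof of Theorem \ref{main}.}

\begin{proof}
Apply Proposition \ref{local} to $ab\in F^{r+s}\HH_\bullet(X)$, and then apply $\tr_X$. We have $\tr_Xc_X(ab)=\shk ab$ by Proposition \ref{duality}, and $\tr_X\circ\kappa=\int_X$ by definition. Also $I_\lambda(ab)=I_\lambda(a)I_\lambda(b)$. This gives the vanishing statement and the first formula. The second formula is its coefficient of $\lambda^n/D_n$.
\end{proof}

\noindent\textbf{Remark.} We made two choices of sign. Changing the one in Step 3 changes $I_\lambda$, the Chern classes and $\int_X$ by matching signs, which affects no statement. The other is the orientation of the circle in Fact 1. It decides whether $I(\Ch E)$ is $\ch(E)$ or $\ch(E^\vee)$, where $\Ch E\in\HH_0(X)$ is the class of a perfect complex. Our choice gives the usual answer $\ch(E)$. Indeed, on $\PP^1_\QQ$ Theorem \ref{main} gives $\int c_1(\cO(1))=\chi(\cO)=1$ and $\int I(\Ch\cO(1))=\chi(\cO(1))-\chi(\cO)=1$.

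\begin{cor}\label{transform}
Let $X$ be as in Theorem \ref{main}, with $d\ge0$. Let $Y$ be any derived $k$-scheme and $\Phi\in\perf(X\times Y)$. The map $\Phi_*:\HH_\bullet(X)\to\HH_\bullet(Y)$ induced by the integral transform satisfies
$$\lambda^dI_\lambda(\Phi_*a)=\int_XI_\lambda(a)\,I_\lambda(\Ch\Phi)\,\td_\lambda(T_X)\qquad\text{in }\Hdg^\bullet(Y)\otimes R.$$
Here $I_\lambda$ is taken on $F^0$, and $\int_X$ is extended by the K\"unneth isomorphism of complexes.
\end{cor}

\begin{proof}
The transform is a pullback, followed by tensoring with $\Phi$, followed by $\RG\otimes\id$. So $\Phi_*a=(\chi_X\otimes\id)(a\cdot\Ch\Phi)$. Both $\cL_\lambda$ and $I_\lambda$ respect products of schemes. The map $\tr_Xc_\nabla\otimes\id$ sends $a\cdot\Ch\Phi$, taken in weight $0$, to $\lambda^d\Phi_*a$. Now use \eqref{graded}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}.}

\begin{proof}
Fix a prime $p$ and put $e=\lfloor n/(p-1)\rfloor$. Take
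$$X=(\PP^{p-1})^e\times Y,\qquad Y=\PP^{\,n-e(p-1)}\times\PP^{r+s}.$$
On $\PP^{r+s}$ the class $1-\Ch\cO(-1)$ has rank $0$, so it lifts to a class $\eta\in F^1\HH_0$. Let $a$ and $b$ be the pullbacks of $\eta^r$ and $\eta^s$ to $X$. Then $ab$ is the class of the structure sheaf of a fibre of $X\to\PP^{r+s}$. This fibre is a product of projective spaces, so $\shk ab=1$.

In $\Hdg^\bullet(\PP^{p-1})=k[h]/(h^p)$, the total Chern class $(1+h)^p$ lies in the subring $S=k+ph\,k[h]/(h^p)$. By naturality, the classes $J_\alpha(a,b)$ are pulled back from $Y$. Hence every integrand lies in the image of $S^{\otimes e}\otimes\Hdg^\bullet(Y)$. The top degree component of any element of this image is divisible by $p^e$. So $N\in p^ek$. These ideals are pairwise comaximal as $p$ varies, and therefore $N\in D_nk$.
\end{proof}

\section{The pairing on singular schemes.}

In this section $k$ is an algebraically closed field of characteristic $p\ge0$, and schemes are classical and of finite type. Fix a prime $\ell\ne p$. If $p>0$, choose it to be a primitive root modulo $p$, as Dirichlet's theorem allows.

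Let $K'_0(X)$ be the Grothendieck group of coherent sheaves, and put $K(X)=K'_0(X)\otimes\ZZ_{(p)}$. Let $K_{\le j}\subset K(X)$ be spanned by the classes $[\cO_V]$ with $V$ integral of dimension at most $j$. For $X$ proper and $\cF$ a bounded coherent complex, the functor $\RG(X,\cF\otimes-)$ induces a functional $\chi_\cF:\HH_0(X)\to k$. By additivity of Hochschild homology, $\chi_\xi$ is defined for every $\xi\in K(X)$.

\subsection{Cyclic powers.}

Let $C=\langle\sigma\rangle$ be cyclic of order $\ell$, acting on $X^\ell$ by permuting the factors. Its fixed locus is the diagonal $\delta:X\to X^\ell$. The representation ring of $C$ is $\ZZ[\epsilon]/(\epsilon^\ell-1)$. Tensoring it with $\ZZ_{(p)}$ and inverting $1-\epsilon$ gives
$$\Lambda=\ZZ_{(p)}[\epsilon]/(1+\epsilon+\dots+\epsilon^{\ell-1}).$$

\noindent
{\it Fact 6} (Thomason's localization theorem \cite[Th\'eor\`eme 2.1]{Tho}). Pushforward along $\delta$ is an isomorphism from $K'_0(X)\otimes\Lambda$ to the localization $K'_0(C,X^\ell)\otimes_{\ZZ[\epsilon]}\Lambda$ of the Grothendieck group of equivariant coherent sheaves.

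\medskip\noindent
{\it Fact 7} (see \cite[Theorem 18.3]{Ful}). The Baum--Fulton--MacPherson map $\tau:K'_0(X)\to\mathrm{CH}_\bullet(X)_\QQ$ commutes with proper pushforward. It sends $[\cO_V]$ to $[V]$ plus terms of lower dimension. On a smooth scheme it is $\ch(-)\td(T_X)\cap[X]$. The Todd class of $X$ is $\tau(\cO_X)$.

\begin{prop}\label{adams}
The formula $\psi[\cF]=\delta_*^{-1}[\cF^{\boxtimes\ell}]$ defines an endomorphism of $K(X)$ with the following properties.

(a) It preserves each $K_{\le j}$ and acts on $K_{\le j}/K_{\le j-1}$ by $\ell^{-j}$.

(b) For proper $X$, the map $\tau$ carries $\psi$ to the operator acting on $\mathrm{CH}_j(X)_\QQ$ by $\ell^{-j}$.

(c) For proper $X$, $\chi_\xi(a)=\chi_{\psi\xi}(\psi^\ell a)$ for all $\xi\in K(X)$ and $a\in\HH_0(X)$.
\end{prop}

\begin{proof}
A short exact sequence $\cF'\to\cF\to\cF''$ of bounded complexes gives an equivariant filtration of $\cF^{\boxtimes\ell}$, with extreme quotients $\cF'^{\boxtimes\ell}$ and $\cF''^{\boxtimes\ell}$. As $\ell$ is prime, the other quotients are induced from the trivial subgroup. Their classes are fixed by $\epsilon$, and so vanish after localization. Thus $\psi$ is additive.

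The class $[\cF^{\boxtimes\ell}]$ is invariant under the normalizer of $C$ in the symmetric group. This normalizer permutes the basis $\epsilon,\dots,\epsilon^{\ell-1}$ of $\Lambda$ transitively. So $\psi[\cF]$ lies in $K(X)$. The operation $\psi$ commutes with restriction to open subsets and, by the K\"unneth formula, with proper pushforward.

If $Y$ is smooth, apply $\delta^*$ to the equation $\delta_*\psi[\cO_Y]=[\cO_{Y^\ell}]$. The self-intersection formula gives
\begin{equation}\label{bott}
\psi[\cO_Y]\cdot\prod_{i=1}^{\ell-1}\sum_m(-\epsilon^i)^m[\Omega_Y^m]=1.
\end{equation}

(a) Let $V$ be integral of dimension $j$. Choose a nonempty smooth open $Y\subset V$ with $\Omega_Y$ trivial. The product in \eqref{bott} is then $\ell^j$. So $\psi[\cO_V]-\ell^{-j}[\cO_V]$ vanishes on $Y$ and comes from $V\setminus Y$.

(b) By de Jong's theorem \cite{dJ} and induction on dimension, $K'_0(X)_\QQ$ is spanned by pushforwards of classes $[\cO_Y]$ with $Y$ smooth, projective and connected. If $T_Y$ has Chern roots $x_i$, then \eqref{bott} gives
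$$\tau(\psi[\cO_Y])=\prod_i\frac{1-e^{-x_i}}{1-e^{-\ell x_i}}\cdot\frac{x_i}{1-e^{-x_i}}=\sum_m\ell^{\,m-\dim Y}\td_m(T_Y).$$
This is the assertion for $[\cO_Y]$.

(c) An equivariant bounded coherent complex $\mathcal G$ on $X^\ell$ gives a functor $\RG(\mathcal G\otimes-)$ that intertwines $\sigma^*$ with the identity of $\perf(k)$. It therefore induces a functional
$$\chi^\sigma_{\mathcal G}:\HH_0(\perf X^\ell,\sigma^*)\to k$$
on twisted Hochschild homology. This is additive in $\mathcal G$, because a triangle of such complexes gives a functor to the category of triangles in $\perf(k)$. Twisting $\mathcal G$ by $\epsilon$ multiplies it by a primitive $\ell$-th root of unity. So $\mathcal G\mapsto\chi^\sigma_{\mathcal G}$ extends to the localization in Fact 6. By the projection formula, $\chi^\sigma_{\delta_*\xi}=\chi_\xi\circ\delta^*$ for $\xi\in K(X)$.

For a DG category $\mathcal C$, edgewise subdivision of the cyclic bar construction gives a natural isomorphism $\mathrm{sd}:\HH(\mathcal C)\simeq\HH(\mathcal C^{\otimes\ell},\sigma)$, which is the identity for $\mathcal C=k$. Apply this naturality to the functor $\RG(\cF\otimes-)$. We get
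$$\chi_\cF(a)=\chi^\sigma_{\cF^{\boxtimes\ell}}(\mathrm{sd}\,a)=\chi_{\psi[\cF]}(\delta^*\mathrm{sd}\,a).$$
For affine $X$, the composite $\delta^*\mathrm{sd}$ is induced by the quotient map $S^1\to S^1/C$, and so equals $\psi^\ell$. This is McCarthy's description of the Adams operations \cite{McC}. It is natural in the algebra, so it holds for all $X$ by Zariski descent.
\end{proof}

\subsection{Proof of Theorem \ref{singular}.}

\begin{proof}
{\it Step 1: leading terms.}
Let $V$ be integral and proper of dimension $j$. Its cohomological dimension is at most $j$, and $F^m\cH_V$ is $m$-connective. So $F^m\HH_0(V)=0$ for $m>j$.

The complex $\omega_V$ has no homology above degree $j$, and its $j$-th homology sheaf is torsion free. The lowest homology sheaf of $F^j\cH_V$ is $\Omega^j_V$, in degree $j$. Hence the restriction of $c_V$ to $F^j\cH_V$ factors through a map $\Omega^j_V[j]\to\omega_V$, and this map is determined on the smooth locus. There it is the canonical isomorphism, by Proposition \ref{local} with $r=d=j$. So it is the fundamental class of $V$.

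By Proposition \ref{duality}, for $a\in F^j\HH_0(X)$ and integral $V\subset X$ we obtain
\begin{equation}\label{leading}
\chi_{\cO_V}(a)=\begin{cases}\int_VI_0(a)&\text{if }\dim V=j,\\ 0&\text{if }\dim V<j.\end{cases}
\end{equation}

\medskip
{\it Step 2: the cycles $\tau_j$.}
Put $r_0=0$ if $p=0$, and $r_0=\max(0,d-p+2)$ if $p>0$. For $0\leq j\le d$, we have $D_{d-j}\neq0$ in $k$ exactly when $j\ge r_0$. By the choice of $\ell$, the numbers $\ell^{-j}$ with $r_0\le j\le d$ have invertible differences in $\ZZ_{(p)}$.

By Proposition \ref{adams}(a), $K(X)/K_{\le r_0-1}$ is the direct sum of the corresponding eigenspaces of $\psi$. The eigenspace for $\ell^{-j}$ lies in the image of $K_{\le j}$. Write $[\cO_X]=\sum_{j=r_0}^d\xi_j$ accordingly. Choose a $j$-cycle $\tau_j=\sum n_V[V]$ such that
$$\xi_j\equiv\sum n_V[\cO_V]\pmod{K_{\le j-1}}.$$
By Proposition \ref{adams}(b), the only component of $\tau(\xi_j)$ in dimensions $\ge r_0$ is the one in dimension $j$. By Fact 7 that component is the class of $\tau_j$. This proves (i).

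\medskip
{\it Step 3: the formula.}
As in Step 1, $\RG(X,F^{d+1}\cH_X)$ has no homology in degrees $\le0$. So \eqref{split} gives an isomorphism
$$I:F^{r_0}\HH_0(X)\simeq\bigoplus_{j=r_0}^d\Hdg^j(X,\wedge^jL_X).$$
Let $z$ correspond to an element of the $j$-th summand. Then $z$ lifts to $F^j\HH_0(X)$, and $\psi^\ell z=\ell^jz$ by Proposition \ref{hkr}. By \eqref{leading}, the functional $\xi\mapsto\chi_\xi(z)$ kills $K_{\le j-1}$. In particular it is defined on the $\xi_i$.

Proposition \ref{adams}(c) gives $\chi_{\xi_i}(z)=\ell^{\,j-i}\chi_{\xi_i}(z)$. For $i\ne j$ we have $\ell^{\,j-i}\ne1$ in $k$, so $\chi_{\xi_i}(z)=0$. Using \eqref{leading} again,
$$\chi_X(z)=\chi_{\xi_j}(z)=\int_{\tau_j}I(z).$$
By linearity, $\chi_X(z)=\sum_{j=r_0}^d\int_{\tau_j}I(z)$ for every $z\in F^{r_0}\HH_0(X)$.

In the situation of (ii) we have $r+s\ge r_0$. Only the degree $0$ part of $ab$ contributes to either side, and we take $z$ to be that part. The components of $I(ab)$ vanish in form degrees below $r+s=d-n$. In form degrees $d-n,\dots,d$ they agree with those of $I(a)I(b)$, because $I_\lambda$ is multiplicative. This proves (ii).
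\end{proof}

\end{document}
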